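# Blocks of p-solvable groups with equal height zero degrees are nilpotent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Malle and Navarro conjectured that a $p$-block of a finite group is nilpotent if and only if its height zero characters all have the same degree. We prove this for all $p$-solvable groups and all primes $p$. It is enough that the almost $p$-rational height zero characters remain irreducible modulo $p$. The proof does not use the classification of finite simple groups.

## 1. Introduction

In a nilpotent block, all characters of height zero have the same degree [BP]. Malle and Navarro [MN] conjectured the converse. It was previously known in the following cases:

- blocks in which all irreducible characters have the same degree (Okuyama–Tsushima [OT]), and hence blocks with abelian defect groups [MN, KM];
- principal blocks [IS, MN];
- blocks with a normal defect group [MN];
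- blocks of quasisimple groups [MN, Gr, KM].

In the last section of [MN], the case of $p$-solvable groups leads to a question on large orbits of linear groups and is left open. To our knowledge it has remained open even for solvable groups. We settle it, without using an orbit theorem.

Let $\mathcal O$ be a sufficiently large complete discrete valuation ring of characteristic $0$, with algebraically closed residue field $k$ of characteristic $p$. A character is *almost $p$-rational* if its values lie in $\mathbb Q(e^{2\pi i/pm})$ for some $m$ prime to $p$.

**Theorem A.** *Let $B$ be a $p$-block of a finite $p$-solvable group $G$. The following are equivalent.*

(a) *$B$ is nilpotent.*

(b) *All height zero characters of $B$ have the same degree.*

(c) *Every height zero character of $B$ is irreducible modulo $p$.*

(d) *The algebra $\mathcal OG\,e_0$ is Morita equivalent to a commutative $\mathcal O$-algebra, where $e_0$ is the sum of the central idempotents of the height zero characters of $B$.*

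*In (b) and (c) it suffices to consider the almost $p$-rational characters of height zero.*

Kessar, Linckelmann and Navarro [KLN, Remark 1.3] asked for which blocks $\mathcal OG\,e_0$ is Morita equivalent to a commutative symmetric algebra. Theorem A answers this for $p$-solvable groups. It also has two consequences in which $G$ need not be $p$-solvable.

**Corollary B.** *Conditions (a)–(d) are equivalent for every block $B$ of a finite group $G$ that covers a nilpotent block of a normal subgroup $N$ with $G/N$ $p$-solvable.*

**Corollary C.** *Let $N\trianglelefteq G$, with $G/N$ $p$-solvable and $O_{p'}(G/N)=1$. Let $\theta\in\mathrm{Irr}(N)$ be $G$-invariant and extendible to $NP$, where $P\in\mathrm{Syl}_p(G)$. If all $\chi\in\mathrm{Irr}(G|\theta)$ with $p\nmid\chi(1)/\theta(1)$ have the same degree, then $G/N$ is a $p$-group.*

We do not prove the conjecture for arbitrary finite groups.

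**Method.** We use an elementary degree argument found in Hung, Martínez and Navarro [HMN, Proposition 3.2 and Theorem 2.6]. A character of $p'$-degree has a constituent of $p'$-degree, so an equality of degrees forces irreducibility. They turn this rigidity into group structure by induction relative to a central character, using the uniqueness of a Sylow-invariant character.

In their setting the rigidity concerns restriction, and they use kernels and Tate's theorem. In ours it concerns induction, and a different tool is needed. Proposition 4.1 shows that all the relevant block idempotents are relative traces of a single element, and this forces them to commute. That element is modelled on the phase-point operators of finite Heisenberg groups [W], and its construction on the Glauberman correspondence.

## 2. Notation and quoted results

All groups are finite. We identify a block of $X$ with its idempotent in $kX$. We write ${}^gx=gxg^{-1}$ and $\mathrm{Tr}_T^X(x)=\sum_{g\in X/T}{}^gx$. The Brauer homomorphism is $\mathrm{Br}_Q:(kX)^Q\to kC_X(Q)$.

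The set of $p$-regular elements of $X$ is $X^0$, and $\chi^0$ is the restriction of a character $\chi$ to $X^0$. If $\zeta$ is an irreducible character of a $p'$-group, $e_\zeta$ denotes its block idempotent.

We use standard block theory from [N] and [L], and in particular the following results.

**(Q1) Nilpotent blocks** [BP, P1, L]. Let $b$ be a nilpotent block of $X$ with defect group $D$.

1. Its block algebra over $\mathcal O$ is isomorphic to $M_s(\mathcal OD)$ for some $s$. Thus it has one simple module, of dimension $s$, with Cartan invariant $|D|$. Its height zero characters correspond to the linear characters of $D$.
2. If $e$ is a block of $C_X(D)$ with $\mathrm{Br}_D(b)e=e$, then the stabilizer of $e$ in $N_X(D)$ is $DC_X(D)$.
3. If $z$ is a $p$-element and $c$ is a block of $C_X(z)$ with $\mathrm{Br}_{\langle z\rangle}(b)c=c$, then $c$ and its image in $k[C_X(z)/\langle z\rangle]$ are nilpotent blocks.

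**(Q2) Okuyama–Tsushima** [OT, Proposition 1 and Theorem 3]. If all irreducible characters of a block have the same degree, then the block is nilpotent.

**(Q3) Isaacs** [I]. Every irreducible Brauer character of a $p$-solvable group lifts to a $p$-rational irreducible character.

**(Q4) Fong reduction** [F; L, §§6.8 and 10.6]. Call $(G,\lambda)$ a *reduced pair* if $G$ is $p$-solvable, $Z=O_{p'}(G)$ is central, and $\lambda\in\mathrm{Irr}(Z)$. Then $\mathrm{Irr}(G|\lambda)$ is a single block, of maximal defect.

For every block $B$ of a $p$-solvable group $X$ there are a reduced pair $(G,\lambda)$ with $|G:Z|\le|X:O_{p'}(X)|$ and a bijection $\mathrm{Irr}(B)\to\mathrm{Irr}(G|\lambda)$ preserving heights and decomposition numbers. One of the two blocks is nilpotent if and only if the other is.

This bijection can be chosen to preserve almost $p$-rationality. Indeed, it is composed of two kinds of maps. The first are Clifford correspondences over characters $\theta$ of normal $p'$-subgroups. The second is multiplication by an extension $\hat\theta$ of such a $\theta$ to a central $p'$-extension of the group. By (Q3) we may replace $\hat\theta$ by a $p$-rational lift of $\hat\theta^0$. Both kinds of maps then commute with every Galois automorphism fixing the $p'$-roots of unity.

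**(Q5) Brauer's second main theorem** [N, Chapter 5]. Let $z\in X$ be a $p$-element. Let $b$ and $c$ be blocks of $X$ and $C_X(z)$ with $\mathrm{Br}_{\langle z\rangle}(b)c=c$, and let $\hat c$ be the lift of $c$ to $\mathcal OC_X(z)$. Then $\chi(z\hat c)=0$ for every $\chi\in\mathrm{Irr}(X)$ outside $b$.

We also use that block idempotents are supported on $p$-regular elements.

## 3. Separated blocks

Let $T\le K$. Call a block $b$ of $T$ **separated in $K$** if
$$b\cdot{}^gb=0\qquad\text{for all }g\in K\setminus T.$$

**Lemma 3.1.** *Suppose that $b$ is separated in $K$. Then $B=\mathrm{Tr}_T^K(b)$ is a block of $K$, and induction is a Morita equivalence from $kTb$ to $kKB$. If $U$ is a $kTb$-module, then $b$ acts on $\mathrm{Ind}_T^KU=\bigoplus_{g\in K/T}g\otimes U$ as the projection onto $1\otimes U$.*

*Proof.* We have $bgb=0$ for $g\notin T$. This gives the last assertion and shows that $b\,kK\,b=kTb$. The element $B$ is a central idempotent, and it is a sum of orthogonal conjugates of $b$. Hence the bimodule $kKb$ gives a Morita equivalence between $kKB$ and $kTb$. In particular $B$ is a block. ∎

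**Lemma 3.2.** *Suppose that $T$ contains $P\in\mathrm{Syl}_p(K)$. Let $b$ be a nilpotent block of $T$ with defect group $P$ and simple module $U$. If $S=\mathrm{Ind}_T^KU$ is simple and lies in a nilpotent block $B$, then $b$ is separated in $K$.*

*Proof.* Put $n=|K:T|$ and $s=\dim U$. Since $\dim S=ns$ is prime to $p$, the block $B$ has defect group $P$. By (Q1), the projective cover of $S$ has dimension $ns|P|$, and $\dim kKB=n^2s^2|P|$.

The projective module $kKb=\mathrm{Ind}_T^K(kTb)$ has dimension $ns^2|P|$, and all its composition factors are isomorphic to $S$. So $Bb=b$, and $kKb$ is a sum of $s$ copies of the projective cover of $S$. Hence $\dim bS=s$, and therefore $bS=1\otimes U$.

The sum of the other spaces $g\otimes U$ is a $T$-submodule meeting $bS$ trivially, so $b$ annihilates it. It follows that $u=\mathrm{Tr}_T^K(b)\in Z(kKB)$ acts as the identity on $S$. Thus $u$ is a unit of $kKB$, and
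$$kKB=\sum_{g\in K/T}kK\,{}^gb .$$
By comparing dimensions, this sum is direct. Finally,
$$\sum_{g\in K/T} b\cdot{}^gb=bu=ub\in kKb,$$
so the terms with $g\notin T$ vanish. ∎

## 4. One element for all separated blocks

In this section $K$ is any finite group, $Z$ is a central $p'$-subgroup of $K$, $\lambda\in\mathrm{Irr}(Z)$, and $P\in\mathrm{Syl}_p(K)$. We assume that
$$N:=N_K(P)=P\times Z .$$

Let $N\le T\le K$. Since $C_T(P)=Z(P)\times Z$, the group $T$ has exactly one block $b_T$ over $\lambda$ with defect group $P$. It is characterized by
$$\mathrm{Br}_P(b_T)=e_\lambda .$$
By Sylow's theorem, $T$ is the only coset in $K/T$ fixed by $P$.

Call $T$ **good** if $b_T$ is separated in $K$. In that case $\mathrm{Tr}_T^K(b_T)$ is a block whose image under $\mathrm{Br}_P$ is $e_\lambda$. Hence
$$b_K=\mathrm{Tr}_T^K(b_T).$$

**Proposition 4.1.** *Suppose that $b_K$ is nilpotent. Then there is $w\in(kK)^N$, supported on $p$-regular elements, such that*
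$$b_T=\mathrm{Tr}_N^T(w)\qquad\text{for every good }T .$$

*Proof.* We use induction on $|P|$. If $P=1$, then $K=Z$ and we take $w=e_\lambda$. Suppose that $P>1$. Let $S$ be the simple module of $b_K$.

*Step 1: recovering $b_T$ from its action on $S$.* Define a linear map $\sigma:kK\to kK$ by
$$\sigma(x)=\frac{\dim S}{|K:P|}\sum_{g\in K^0}\mathrm{tr}_S(xg^{-1})\,g .$$
It commutes with conjugation by $K$, and $\sigma(x)$ depends only on the action of $x$ on $S$. We claim that
$$\sigma(b_T)=b_T\qquad\text{for every good }T. \tag{1}$$

By Lemma 3.1, the block $b_T$ has a unique simple module $U$, its Cartan invariant is $|P|$, and $S=\mathrm{Ind}_T^KU$. Let $\varphi$ be the Brauer character of $U$. For $g\in T^0$ we then have
$$\sum_{\chi\in\mathrm{Irr}(b_T)}\chi(1)\chi(g)=|P|\varphi(1)\varphi(g).$$
So the usual formula for a block idempotent gives
$$b_T=\frac{\dim U}{|T:P|}\sum_{g\in T^0}\mathrm{tr}_U(g^{-1})\,g .$$
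Now $\mathrm{tr}_S(b_Tg^{-1})$ equals $\mathrm{tr}_U(g^{-1})$ if $g\in T$, and is zero otherwise. Since $\dim S=|K:T|\dim U$, this proves (1).

*Step 2: passing to a centralizer.* Fix $z\in Z(P)$ of order $p$. For $N\le T\le K$ put
$$T_1=C_T(z),\qquad \bar T=T_1/\langle z\rangle .$$
The groups $K_1$ and $\bar K$ satisfy the standing hypothesis of this section. The image of $b_{T_1}$ in $k\bar T$ is $b_{\bar T}$.

The central idempotent $\mathrm{Br}_{\langle z\rangle}(b_T)$ of $kT_1$ is sent to $e_\lambda$ by $\mathrm{Br}_P$. Hence
$$\mathrm{Br}_{\langle z\rangle}(b_T)\,b_{T_1}=b_{T_1}. \tag{2}$$
In particular $b_{\bar K}$ is nilpotent, by (Q1).

Let $T$ be good and let $g\in K_1\setminus T_1$. Applying $\mathrm{Br}_{\langle z\rangle}$ to $b_T\cdot{}^gb_T=0$ and using (2), we get $b_{T_1}\cdot{}^gb_{T_1}=0$. Therefore $\bar T$ is good in $\bar K$.

Let $\bar w\in k\bar K$ be given by induction. The map $K_1\to\bar K$ is a $K_1$-equivariant bijection on $p$-regular elements. Let $w_1\in(kK_1)^N$ be the lift of $\bar w$ supported on $K_1^0$. Since $b_{T_1}$ is also supported on $K_1^0$, we obtain
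$$b_{T_1}=\mathrm{Tr}_N^{T_1}(w_1)\qquad\text{for every good }T .$$

*Step 3: returning to $K$.* For good $T$ put
$$y_T=\mathrm{Tr}_N^T(zw_1)=\mathrm{Tr}_{T_1}^T(z\,b_{T_1})\in Z(kT).$$
By (2) and (Q5), every irreducible character of $T$ outside $b_T$ vanishes on the central element $\mathrm{Tr}_{T_1}^T(z\hat b_{T_1})$ of $\mathcal OT$. Hence $y_T\in Z(kT)b_T$. Write $y_T=\alpha b_T+r$, with $\alpha\in k$ and $r\in Z(kT)b_T$ nilpotent.

Since $P$ fixes only one coset in $T/T_1$, we have $\mathrm{Br}_P(y_T)=ze_\lambda$. So $(z-\alpha)e_\lambda$ is nilpotent, which forces $\alpha=1$.

The element $r$ annihilates the simple $kT$-module $b_TS$, and hence annihilates $S$. Thus $y_T$ and $b_T$ act in the same way on $S$.

Put $w=\sigma(zw_1)$, which does not depend on $T$. By (1),
$$\mathrm{Tr}_N^T(w)=\sigma(y_T)=\sigma(b_T)=b_T .\qquad∎$$

We apply this to stabilizers of vectors.

**Proposition 4.2.** *Suppose that $b_K$ is nilpotent, with simple module $S$. Let $V$ be a finite $\mathbb F_pK$-module on which $Z$ acts trivially, and put $W=C_V(P)$. If the stabilizer $K_v$ is good for every $v\in W$, then $S$ is induced from $C_K(W)$.*

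*Proof.* Write $b_v=b_{K_v}$. For $v\in W$ and $f\in V^*=\mathrm{Hom}(V,\mathbb F_p)$, define
$$X_v(f)=\sum_{g\in K/K_v}f(gv)\,{}^gb_v .$$
For fixed $v$, these elements are $\mathbb F_p$-combinations of one family of orthogonal idempotents. Hence
$$X_v(f)^p=X_v(f),\qquad [X_v(f),X_v(f')]=0 . \tag{3}$$
With $w$ as in Proposition 4.1, we also have
$$X_v(f)=\sum_{g\in K/N}f(gv)\,{}^gw .$$
So $X_v(f)$ is $\mathbb F_p$-linear in $v$.

Fix $u,v\in W$ and $f,f'\in V^*$. Let $t$ be a central indeterminate, and put
$$F(t)=X_u(f)+tX_v(f),\qquad H(t)=X_u(f')+tX_v(f').$$
By (3) for $u$, $v$ and $u+v$, all three coefficients of $[F(t),H(t)]$ vanish.

Next consider the polynomial
$$H(t)^p-X_u(f')-t^pX_v(f').$$
By (3) it has degree less than $p$. By (3) and linearity it vanishes at every $t\in\mathbb F_p$. It is therefore zero. Hence
$$0=[F(t),H(t)^p]=t\,[X_v(f),X_u(f')]+t^p\,[X_u(f),X_v(f')].$$
Comparing coefficients shows that all the elements $X_v(f)$, for $v\in W$ and $f\in V^*$, commute with each other.

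Since $b_K$ is the sum of the orthogonal idempotents ${}^gb_v$, we have
$$b_v=b_K\prod_{f\in V^*}\Bigl(1-\bigl(X_v(f)-f(v)\bigr)^{p-1}\Bigr).$$
So the idempotents $b_v$ commute. Put
$$e=\prod_{v\in W}b_v\in kKb_K .$$
This idempotent is nonzero, because $\mathrm{Br}_P(e)=e_\lambda$. As $S$ is the only simple $kKb_K$-module, $eS\ne0$.

The idempotent $e$ is fixed by $K_0=C_K(W)$. If $g\notin K_0$, then $g\notin K_v$ for some $v\in W$, and so $e\cdot{}^ge=0$. Thus the sum $\sum_{g\in K/K_0}g\,eS$ is direct. It is a nonzero submodule of $S$, so $S\cong\mathrm{Ind}_{K_0}^K(eS)$. ∎

## 5. Reduced pairs

**Theorem 5.1.** *Let $(G,\lambda)$ be a reduced pair, with $Z=O_{p'}(G)$. Suppose that $\chi^0$ is irreducible for every almost $p$-rational $\chi\in\mathrm{Irr}(G|\lambda)$ of $p'$-degree. Then $G/Z$ is a $p$-group.*

*Proof.* We use induction on $|G:Z|$. By (Q4), the inductive hypothesis gives the following.

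> (∗) Let $X$ be $p$-solvable with $|X:O_{p'}(X)|<|G:Z|$. A block of $X$ is nilpotent if all its almost $p$-rational height zero characters are irreducible modulo $p$.

**Step 1: reduction to a split extension.**

Since $O_{p'}(G/Z)=1$, the group $\Phi(G/Z)$ is a $p$-group. Write it as $RZ/Z$, where $R$ is a normal $p$-subgroup of $G$. By the Schur–Zassenhaus theorem and the Frattini argument, $O_{p'}(G/RZ)=1$. The hypothesis passes to $G/R$, so we may assume that $\Phi(G/Z)=1$.

By Gaschütz's theorem, $O_p(G/Z)$ is then elementary abelian and complemented. By the Hall–Higman lemma it is self-centralizing. Hence
$$G=A\rtimes K,\qquad Z\le K,\qquad C_K(A)=Z,\qquad O_p(K/Z)=1,$$
where $A=O_p(G)$ is elementary abelian.

We must show that $K=Z$. This is clear if $A=1$, so assume that $A>1$. Then (∗) applies to every subgroup of $K$ containing $Z$.

Let $P\in\mathrm{Syl}_p(K)$. Let $V=\mathrm{Irr}(A)$, viewed as an $\mathbb F_pK$-module with kernel $Z$, and put $W=C_V(P)$. We note that
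$$C_Y(W)=Z\quad\text{for every $P$-invariant $p'$-subgroup $Y$ with }Z\le Y\le K. \tag{4}$$
Indeed, put $Y_0=C_Y(W)$. Then $V=C_V(Y_0)\oplus[V,Y_0]$. The second summand is $P$-invariant and contains no nonzero $P$-fixed vector, so it is zero. Hence $Y_0=Z$.

**Step 2: for $v\in W$, every block $b$ of $K_v$ over $\lambda$ with defect group $P$ is nilpotent and separated in $K$.**

Let $\hat v$ be the extension of $v$ to $AK_v$ that is trivial on $K_v$. Let $\psi\in\mathrm{Irr}(K_v|\lambda)$ be almost $p$-rational of $p'$-degree. By Clifford theory, $\chi=(\hat v\psi)^G$ is irreducible. It lies over $\lambda$ and is almost $p$-rational. It has $p'$-degree because $P\le K_v$.

So $\chi^0$ is irreducible. Since $A$ acts trivially on simple $kG$-modules and $\chi_K=\psi^K$, we conclude that
$$(\psi^0)^K\ \text{is an irreducible Brauer character of }K. \tag{5}$$
In particular $\psi^0$ is irreducible. By (∗), the block $b$ is nilpotent.

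Let $U$ be the simple module of $b$. It has $p'$-dimension. By (Q3) and (5), $\mathrm{Ind}_{K_v}^KU$ is simple. Its block lies over $\lambda$ and has defect group $P$, so it is nilpotent by the case $v=0$ of the previous paragraph. By Lemma 3.2, $b$ is separated in $K$.

**Step 3: $N_K(P)=P\times Z$.**

Write $N_K(P)=P\rtimes H$ and $C_K(P)=Z(P)\times C$, where $H$ and $C$ are $p'$-groups and $Z\le C\trianglelefteq H$. Let $v\in W$ and $\zeta\in\mathrm{Irr}(C_v|\lambda)$, where $C_v=C\cap K_v$. We claim that
$$\zeta^H\ \text{is irreducible.} \tag{6}$$

The idempotent $e_\zeta$ is a block of $C_{K_v}(P)$. Let $b$ be the block of $K_v$ with $\mathrm{Br}_P(b)e_\zeta=e_\zeta$. It lies over $\lambda$ and has defect group $P$, so Step 2 applies to it. Let $h\in H\setminus C_v$.

- If $h\in K_v$, then $h$ does not fix $\zeta$, by (Q1). Hence $e_\zeta\cdot{}^he_\zeta=0$.
- If $h\notin K_v$, then $b\cdot{}^hb=0$. Applying $\mathrm{Br}_P$ again gives $e_\zeta\cdot{}^he_\zeta=0$.

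So $e_\zeta$ is separated in $H$, and (6) follows from Lemma 3.1.

Now let $H$ act on
$$V_1=W\oplus\mathrm{Hom}(P,\mathbb F_p).$$
The kernel on the second summand is $C$, by coprime action. By (4), the kernel on $V_1$ is $Z$.

Let $A_1$ be the dual of $V_1$, and put $G_1=A_1\rtimes H$. Then $C_{G_1}(A_1)=A_1\times Z$, so $(G_1,\lambda)$ is a reduced pair. Thus $\mathrm{Irr}(G_1|\lambda)$ is a block $B_1$ with defect group $A_1$.

By Clifford theory, every $\chi\in\mathrm{Irr}(B_1)$ satisfies $\chi_H=\psi^H$ for some $x=(v,\mu)\in V_1$ and some $\psi\in\mathrm{Irr}(H_x|\lambda)$. Since $C_v\le H_x$, the character $\psi$ lies over some $\zeta\in\mathrm{Irr}(C_v|\lambda)$. Then $\psi^H$ is a summand of $\zeta^H$, and so it is irreducible by (6).

Hence every character of $B_1$ is irreducible modulo $p$. The decomposition matrix of a block is indecomposable, so these characters all have the same reduction, and therefore the same degree. By (Q2), $B_1$ is nilpotent.

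The block $e_\lambda$ of $C_{G_1}(A_1)$ is $G_1$-invariant. So (Q1) gives $G_1=A_1\times Z$, that is, $H=Z$.

**Step 4: $K=Z$.**

By Steps 2 and 3, the hypotheses of Proposition 4.2 hold. So there is a simple $kK$-module $S$ of $p'$-dimension, lying over $\lambda$, such that
$$S=\mathrm{Ind}_{K_0}^KU,\qquad K_0=C_K(W).$$
The module $U$ is necessarily simple.

Put $L=O_{p'}(K)$, $M=O_{p',p}(K)$ and $Q=P\cap M$, so that $M=LQ$. By (4), $K_0\cap L=Z$. Since $Q\le K_0$, it follows that $K_0\cap M=Q\times Z$. Therefore $Q\trianglelefteq K_0$, and $Q$ acts trivially on $U$.

Choose $0\ne s\in 1\otimes U$. As $l$ runs over a transversal of $Z$ in $L$, the vectors $ls$ are linearly independent. They span a $kM$-submodule $E$ of $S$, with
$$E\cong\mathrm{Ind}_{QZ}^M(ks),\qquad E_L\cong\mathrm{Ind}_Z^L(ks).$$
By Frobenius reciprocity,
$$\dim\mathrm{End}_{kM}(E)=\dim C_E(Q),\qquad \dim\mathrm{End}_{kL}(E)=\dim E. \tag{7}$$

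By Clifford's theorem, $S_M$ is semisimple and its simple summands have $p'$-dimension. The same is then true of $E$.

Since $M/L$ is a $p$-group, Green's theorem [N, Theorem 8.11] applies. It says that each simple $kL$-module lies under a unique simple $kM$-module, whose restriction to $L$ is the multiplicity-free sum of the conjugates. Hence simple $kM$-modules of $p'$-dimension stay simple on $L$, and non-isomorphic ones stay non-isomorphic.

The two dimensions in (7) are therefore equal, so $Q$ acts trivially on $E$. For $x\in Q$ and $l\in L$ we get $({}^xl)s=xls=ls$, and so ${}^xl\in lZ$. Thus $Q$ centralizes $L/Z$.

Since $O_p(K/Z)=1$, the Hall–Higman lemma shows that $L/Z$ contains its centralizer in $K/Z$. So $Q=1$. As $K$ is $p$-solvable, this gives $K=L$ and $P=1$. By Step 3, $K=N_K(P)=Z$. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Let $D$ be a defect group of $B$. Write (b′) and (c′) for conditions (b) and (c) restricted to almost $p$-rational characters. Clearly (b) implies (b′), and (c) implies (c′).

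*(a) implies (b) and (d).* By (Q1), the height zero characters have a common degree $s$, and $\mathcal OG\,e_0\cong M_s(\mathcal O[D/D'])$.

*(d) implies (c).* A lattice affording a height zero character corresponds, under the Morita equivalence, to a lattice of rank one. Its reduction to $k$ therefore corresponds to a one-dimensional module, and so is simple.

*(b) implies (c), and (b′) implies (c′).* Let $\chi$ be one of the characters under consideration. All Brauer character degrees in $B$ are divisible by $|G:D|_p$, and $\chi(1)_p=|G:D|_p$. So $\chi^0$ has an irreducible constituent $\varphi$ with $\varphi(1)_p=|G:D|_p$.

By (Q3), $\varphi=\psi^0$ for some $p$-rational $\psi\in\mathrm{Irr}(B)$, and $\psi$ has height zero. By hypothesis $\chi(1)=\psi(1)=\varphi(1)$. Hence $\chi^0=\varphi$.

*(c′) implies (a).* By (Q4) we may assume that $B$ is the block of a reduced pair $(G,\lambda)$. By Theorem 5.1, $G=D\times Z$. So $B$ is nilpotent. ∎

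**Proof of Corollary B.** By the Fong–Reynolds correspondence and the Külshammer–Puig theorem [KP], $B$ is Morita equivalent over $\mathcal O$ to a block, with the same defect group, of a group $\tilde G$. Here $\tilde G$ is a central $p'$-extension of a group having a normal $p$-subgroup whose quotient embeds in $G/N$. In particular $\tilde G$ is $p$-solvable.

Such an equivalence preserves heights and decomposition numbers, and so preserves conditions (c) and (d). It also preserves nilpotency [P2, Theorem 8.2]. By Theorem A, conditions (a), (c) and (d) are equivalent for $B$.

Condition (a) implies (b) by (Q1). Finally, every irreducible Brauer character of $B$ lifts, because this can be read from the decomposition matrix. So the argument above shows that (b) implies (c). ∎

**Proof of Corollary C.** We reduce as in [HMN, proof of Theorem 2.6]. By an isomorphism of character triples, we may assume that $N$ is central. The $p$-part of the linear character $\theta$ extends to $NP$, and hence to a linear character of $G$.

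After multiplying by the inverse of that extension and factoring out the kernel of the resulting character of $N$, we may assume that $N$ is a $p'$-group. Then $N=O_{p'}(G)$, so $(G,\theta)$ is a reduced pair. Its block satisfies (b), and hence (c). By Theorem 5.1, $G/N$ is a $p$-group. ∎
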